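\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Optimality of stripes in the grasshopper problem \\ with long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The grasshopper problem asks which planar lawn of area one maximizes the probability that a jump of length $d$, made from a random point of the lawn in a random direction, ends on the lawn. We determine the structure of the solutions for all sufficiently large $d$. Optimal lawns exist, and each of them consists of at least three and at most seventeen parallel stripes, spaced at distance $d$, of length $O(d^{1/3})$ and width $O(d^{-1/3})$. The optimal probability equals $\pi^{-1}Kd^{-2/3}+O(d^{-4/3})$. Here $K$ is the value of a parameter-free variational problem, whose solutions describe the rescaled limits of all asymptotically optimal lawns.
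\end{abstract}

\section{Introduction}

In \cite{GK}, Goulko and Kent posed the problem of maximizing the double integral
\begin{equation}\label{P}
P_d(\mu):=\frac1{2\pi}\int_{\R^2}\int_0^{2\pi}\mu(x)\,\mu(x+d\,e_\theta)\,d\theta\,dx,\qquad e_\theta:=(\sin\theta,\cos\theta),
\end{equation}
among all {\em lawns}, that is, Borel functions $\mu:\R^2\to[0,1]$ with integral one. When $\mu$ is the characteristic function of a set, \eqref{P} is the probability that a grasshopper, placed at a random point of the set, is still in the set after a jump of length $d$ in a random direction. They asked for the value of
\[
p(d):=\sup\{P_d(\mu):\mu\text{ is a lawn}\},
\]
whether it is attained, and by which lawns.

The question originates in the study of Bell inequalities \cite{KP}, and its spherical version is treated in \cite{CGKP,LCKPG}. Since the interaction is not a decreasing function of the distance, the Riesz rearrangement inequality does not apply, and the disc is in fact not optimal \cite{GK}. The simulations in \cite{GK} produce cogwheels for short jumps. As $d$ grows, the computed lawns disconnect, and eventually they form a few roughly parallel stripes. Llamas, Kent-Dobias, Chen, Kent, and Goulko \cite{LKCKG} have related the cogwheels to the unstable modes of the disc. The stripes are far from the disc and are out of reach of such a perturbative analysis. To our knowledge, their optimality has not been proved for any $d$.

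Some information on long jumps comes from harmonic analysis. The $L^{3/2}\to L^3$ bound for circular averages of Strichartz \cite{Str} and Littman \cite{Lit}, together with the usual example showing its sharpness, implies that $p(d)$ has order $d^{-2/3}$. Pairs of sets that saturate this kind of bound up to a constant factor have been described by Christ \cite{C2} for the paraboloid and by Stovall \cite{Sto} for the sphere. These theorems, which are the closest to ours, locate a fixed fraction of a good lawn. They do not give the leading constant, and they leave open whether an optimal lawn has pieces in several directions, or a number of pieces that grows with $d$.

Here we settle these points, and prove that stripes are optimal for every sufficiently long jump.

\smallskip

To see which limit problem is to be expected, consider a lawn made of thin horizontal pieces placed near the points $(0,kd)$, $k\in\Z$. Describe the $k$-th piece in the area-preserving coordinates
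\[
g_k(s,t):=\mu(d^{1/3}s,\;kd+d^{-1/3}t).
\]
A jump in the direction $\theta=d^{-2/3}r$ leads from the $k$-th piece to the next one. Up to an error that vanishes as $d\to+\infty$, it changes $(s,t)$ into $(s+r,t-r^2/2)$. Thus circles are replaced by parabolas, and only consecutive pieces interact.

Accordingly, we call {\em chain} a sequence $g=\{g_k\}_{k\in\Z}$ of Borel functions $g_k:\R^2\to[0,1]$ with finite {\em mass} $\sum_k\int g_k$. We set
\[
\I(g_k,g_{k+1}):=\int_{\R^3}g_k(s,t)\,g_{k+1}\Bigl(s+r,t-\frac{r^2}2\Bigr)\,dr\,ds\,dt,\qquad \F(g):=\sum_{k\in\Z}\I(g_k,g_{k+1}),
\]
and
\begin{equation}\label{K}
K:=\sup\{\F(g):g\text{ is a chain of mass one}\}.
\end{equation}
A chain of mass one that attains $K$ is called {\em optimal}.

\begin{theorem}\label{main}
It holds that $0.584<K<0.91$. There exist $d_0,C>0$ such that the following hold for every $d\ge d_0$:
\begin{itemize}
\item[(i)] $\bigl|p(d)-\pi^{-1}Kd^{-2/3}\bigr|\le Cd^{-4/3}$;
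\item[(ii)] the supremum $p(d)$ is attained, and some optimal lawn is the characteristic function of a set;
\item[(iii)] for every optimal lawn $\mu$ there is an integer $n$, with $3\le n\le17$, such that, after a rigid motion, $\mu$ vanishes almost everywhere outside the rectangles
\[
\{x\in\R^2:|x_1|\le Cd^{1/3},\ |x_2-kd|\le Cd^{-1/3}\},\qquad k=1,\dots,n.
\]
Each of these rectangles carries positive mass, and at least three of them carry mass at least $1/C$.
\end{itemize}
Moreover,
\begin{itemize}
\item[(iv)] if $d_j\to+\infty$ and $\mu_j$ are lawns with $P_{d_j}(\mu_j)/p(d_j)\to1$, then, up to a subsequence and to rigid motions, there is an optimal chain $g$ such that
\[
\mu_j(d_j^{1/3}s,\;kd_j+d_j^{-1/3}t)\overset{*}{\rightharpoonup}g_k(s,t)\quad\text{in }L^\infty(\R^2),\quad\text{for every }k\in\Z.
\]
\end{itemize}
\end{theorem}

No symmetry or regularity of the lawns is assumed. Statement (iii) is exact at finite $d$: no mass at all lies outside the stripes. The bound $n\ge3$ shows that the classical configuration of two facing pieces, which gives the right exponent, is not optimal.

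\smallskip

The first step of the proof is to attach a direction to each point of a good lawn, so that a fixed proportion of the successful jumps are nearly parallel to the directions at both their endpoints. Two consecutive jumps of this kind detect a row of parallel rectangles that carries a fixed fraction of the mass (Lemma \ref{concentration}). Counting paths of length two is a familiar device, see Oberlin \cite{O} and Christ \cite{C1}, and the lemma is an elementary relative of the results in \cite{C2,Sto}. A circle can have a long intersection with the row only if its centre lies in a slightly larger row. Hence the row asymptotically decouples from the rest of the lawn, and a concentration-compactness argument in the style of Lions \cite{Li} shows that it carries almost all the mass. A comparable parabolic limit, involving two antipodal caps, occurs in the work of Frank, Lieb, and Sabin on the Stein--Tomas inequality \cite{FLS}.

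To pass from almost all the mass to all of it, we use the Euler--Lagrange condition, which is a weak form of the `equal arc length hypothesis' of \cite{GK}. Once the Lagrange multiplier is bounded from below, two jumps from {\em any} point of an optimal lawn reach a fixed amount of mass. This excludes stray pieces and bounds the number of stripes.

\smallskip

Our results have some limits. We do not compute $K$ in closed form or identify the exact number of stripes, and $d_0$ is obtained by compactness. Short and intermediate jumps are not considered. Finally, the argument is two-dimensional: in higher dimensions the nearly extremal configurations include crossed elongated pieces \cite{Sto}, which would have to be compared with stacks of parallel discs.

\section{Notation and preliminary results}

Angular integrals are taken over a period, $\chi_A$ is the characteristic function of $A$, and $B_L$ is the open disc of radius $L$ centred at the origin. It is convenient to work with unit jumps and small mass. We let $\D(m)$ be the class of Borel functions $f:\R^2\to[0,1]$ with $\int f=m$, and we set
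\[
Tf(x):=\int f(x+e_\theta)\,d\theta,\qquad F(f):=\frac12\int_{\R^2}f\,Tf\,dx,\qquad J(m):=\sup_{f\in\D(m)}F(f).
\]
The operator $T$ is symmetric. If $\mu$ is a lawn, $f(x):=\mu(d\,x)$, and $\e:=d^{-2/3}$, then
\begin{equation}\label{dictionary}
f\in\D(\e^3),\qquad P_d(\mu)=\frac{F(f)}{\pi\e^3},\qquad p(d)=\frac{J(\e^3)}{\pi\e^3}.
\end{equation}

Chains are regarded as functions on $X:=\Z\times\R^2$, endowed with the product of the counting and Lebesgue measures. We have $\F(g)=\frac12\int_Xg\,\T g$, where $\T$ is the symmetric operator
\[
(\T g)_k(z):=\int_\R\bigl[g_{k+1}(z+\gamma_0(r))+g_{k-1}(z-\gamma_0(r))\bigr]\,dr,\qquad\gamma_0(r):=\Bigl(r,-\frac{r^2}2\Bigr).
\]
The dilation $(s,t)\mapsto(as,a^2t)$ multiplies the mass by $a^3$ and $\F$ by $a^4$. Therefore every chain satisfies
\begin{equation}\label{scaling}
\F(g)\le K\Bigl(\int_Xg\Bigr)^{4/3}.
\end{equation}

For $\e>0$ and $R\ge1$ we define
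\[
\Psi_\e(k,s,t):=(\e s,k+\e^2t),\qquad X_R:=\{(k,s,t)\in X:|k|,|s|,|t|\le R\},\qquad S_{\e,R}:=\Psi_\e(X_R).
\]
The set $S_{\e,R}$ is a row of at most $3R$ rectangles, indexed by $k$. The {\em rescaling} of a function $f$ is the chain $f^\e$ which equals $f\circ\Psi_\e$ where $-\frac12\le\e^2t<\frac12$ and vanishes elsewhere. Its mass is $\e^{-3}\int f$.

We shall use the increasing function
\[
q(\ell):=4\Bigl(1-\cos\frac\ell4\Bigr),\qquad\ell\in[0,2\pi],
\]
which satisfies $q(\ell)\ge\ell^2/\pi^2$, and $q(\ell)/\ell^2\to1/8$ as $\ell\to0$.

\begin{lemma}\label{basic}
Let $h:\R\to[0,1]$ be a $2\pi$-periodic Borel function with $\int h\ge\ell$, and let $v,V$ be non-negative Borel functions on $\R^2$ and $\R^2\times\R^2$, respectively. Then
\begin{align}
\int h(\theta)|\sin(\theta-\phi)|\,d\theta&\ge q(\ell)\quad\text{for every }\phi,\label{angular}\\
\iint v(e_\theta+e_\phi)|\sin(\theta-\phi)|\,d\theta\,d\phi&\le2\int_{\R^2}v(z)\,dz,\label{cv1}\\
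\int_{\R^2}\iint V(x+e_\theta,x+e_\phi)|\sin(\theta-\phi)|\,d\theta\,d\phi\,dx&\le2\int_{\R^2}\int_{\R^2}V(y,y')\,dy\,dy'.\label{cv2}
\end{align}
\end{lemma}

\begin{proof}
By the bathtub principle \cite[Theorem 1.14]{LL}, the integral in \eqref{angular} is smallest when $h$ is the characteristic function of the two arcs of length $\ell/2$ centred at $\phi$ and $\phi+\pi$. In that case it equals $q(\ell)$.

The map $(\theta,\phi)\mapsto e_\theta+e_\phi$ has Jacobian $|\sin(\theta-\phi)|$ and covers almost every point of $B_2$ twice, which gives \eqref{cv1}. For \eqref{cv2}, substitute $y=x+e_\theta$, note that $x+e_\phi=y+e_{\theta+\pi}+e_\phi$, and apply \eqref{cv1}.
\end{proof}

A first consequence is the classical order of magnitude of $J$.

\begin{lemma}\label{J}
The function $J$ is continuous on $[0,+\infty)$ and satisfies
\[
J(m)\le2m^{4/3},\qquad J(m)+J(m')\le J(m+m').
\]
\end{lemma}

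\begin{proof}
For $f\in\D(m)$, inequality \eqref{angular} yields
\[
(Tf(x))^3\le\pi^2\iint f(x+e_\theta)f(x+e_\phi)|\sin(\theta-\phi)|\,d\theta\,d\phi.
\]
Hence $\int(Tf)^3\le2\pi^2m^2$ by \eqref{cv2}. Since $\|f\|_{3/2}\le m^{2/3}$, the first inequality follows from H\"older's inequality.

The supremum $J(m)$ may be taken over functions with bounded support: truncate, and put the missing mass elsewhere. Placing two such functions far apart proves the second inequality, and in particular $J$ is non-decreasing. Multiplying $f$ by a constant smaller than one shows that $J(m)/m^2$ is non-increasing. These facts imply continuity.
\end{proof}

The next lemma estimates the mass that is reached in two jumps from a single point.

\begin{lemma}\label{twostep}
Let $f:\R^2\to[0,1]$ and $A,B\subseteq\R^2$ be Borel, and let $\ell>0$. Assume that $T(f\chi_A)(x)\ge\ell$ at some point $x$, and that $T(f\chi_B)(y)\ge\ell$ at every $y\in A$ with $f(y)>0$. Then $\int_Bf\ge\frac12\ell q(\ell)$.
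\end{lemma}

\begin{proof}
Using \eqref{cv1}, the bound $f\chi_A\le1$, and then \eqref{angular}, we find
\[
2\int_Bf\ge\int(f\chi_A)(x+e_\theta)\int(f\chi_B)(x+e_\theta+e_\phi)|\sin(\theta-\phi)|\,d\phi\,d\theta\ge\ell q(\ell).\qedhere
\]
\end{proof}

We now compare circles and parabolas on a fixed row of rectangles. The estimate must be uniform over arbitrarily rough functions, and for this we use oscillatory integrals. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} states that, if $\Phi$ is real and smooth on $[a,b]$ and $|\Phi''|\ge\Lambda>0$, then
\begin{equation}\label{vdc}
\Bigl|\int_a^be^{i\Phi}\psi\,dr\Bigr|\le c\,\Lambda^{-1/2}\Bigl(\|\psi\|_\infty+\int_a^b|\psi'|\,dr\Bigr)
\end{equation}
for every smooth $\psi$, with an absolute constant $c$.

\begin{lemma}\label{local}
Let $R\ge1$. There exist $\e_R,C_R>0$ such that, if $0<\e<\e_R$ and $f:\R^2\to[0,1]$ is a Borel function vanishing outside $S_{\e,R}$, then
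\[
\bigl\|\e^{-1}(Tf)\circ\Psi_\e-\T f^\e\bigr\|_{L^2(X_R)}\le C_R\e,\qquad\bigl|\e^{-4}F(f)-\F(f^\e)\bigr|\le C_R\e.
\]
Moreover, $\T$ is compact from $L^2(X_R)$ to $L^2(X_R)$, functions being extended by zero.
\end{lemma}

\begin{proof}
Define
\[
\gamma_\e(r):=\Bigl(\frac{\sin\e r}\e,\frac{\cos\e r-1}{\e^2}\Bigr).
\]
Then $\|\gamma_\e-\gamma_0\|_{C^2([-4R,4R])}\le C_R\e^2$, and
\begin{equation}\label{jump}
\Psi_\e(k,z)\pm e_{\e r}=\Psi_\e(k\pm1,z\pm\gamma_\e(r)).
\end{equation}
If $x$ and $x+e_\theta$ both belong to $S_{\e,R}$, then $|\sin\theta|\le2R\e$, so that $\theta$ is within $4R\e$ of a multiple of $\pi$. Thus, for small $\e$, we have $\e^{-1}(Tf)\circ\Psi_\e=\T_\e f^\e$ and $\T f^\e=\T_0f^\e$ on $X_R$, where
\[
(\T_\e g)_k(z):=\int_{-4R}^{4R}\bigl[g_{k+1}(z+\gamma_\e(r))+g_{k-1}(z-\gamma_\e(r))\bigr]\,dr,\qquad\e\ge0.
\]
The two terms are Fourier multipliers with symbols $a_\e(\pm\xi)$, where $a_\e(\xi):=\int_{-4R}^{4R}e^{i\xi\cdot\gamma_\e(r)}\,dr$.

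For all small $\e\ge0$ it holds that
\begin{equation}\label{decay}
\Bigl|\int_{-4R}^{4R}e^{i\xi\cdot\gamma_\e}\psi\,dr\Bigr|\le C_R|\xi|^{-1/2}\|\psi\|_{C^1}.
\end{equation}
Indeed, this is trivial for $|\xi|\le1$. If $|\xi_1|\ge10R|\xi_2|$, then $|\xi\cdot\gamma_\e'|\ge|\xi_1|/2$ and we integrate by parts. Otherwise $|\xi\cdot\gamma_\e''|\ge|\xi_2|/2$ and we use \eqref{vdc}.

We apply \eqref{decay} with $\psi=1$, and also with the curve $\gamma_0$ and $\psi=e^{i\xi\cdot(\gamma_\e-\gamma_0)}-1$, whose $C^1$-norm is at most $C_R\e^2|\xi|$. This gives
\[
|a_\e(\xi)-a_0(\xi)|\le C_R\min\{|\xi|^{-1/2},\e^2|\xi|^{1/2}\}\le C_R\e.
\]
The first estimate now follows from Plancherel's theorem. It implies the second, because $\e^{-4}F(f)=\frac12\int_{X_R}f^\e\,\T_\e f^\e$. Finally, $a_0$ is bounded and vanishes at infinity, so the corresponding operator is compact on bounded sets.
\end{proof}

The last preliminary fact says that a row interacts only with a larger row.

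\begin{lemma}\label{decoupling}
For every $R\ge1$ and $\eta\in(0,1)$ there exists $R'=R'(R,\eta)\ge R$ such that
\[
T\chi_{S_{\e,R}}(x)\le\eta\e\qquad\text{for all }\e\in(0,1]\text{ and }x\notin S_{\e,R'}.
\]
\end{lemma}

\begin{proof}
Suppose that $T\chi_{S_{\e,R}}(x)>\eta\e$. Then the unit circle about $x$ meets one of the rectangles, say the $k$-th, in a set of length larger than $\eta\e/(3R)$. The length of a subset of the unit circle is at most $\pi$ times its diameter. Hence this set contains two points $y,y'$ with
\[
\frac{\eta\e}{10R}\le|y-y'|\le3R\e.
\]
We can write
\[
x=\frac{y+y'}2+\sqrt{1-\frac{|y-y'|^2}4}\;\nu,
\]
where $\nu$ is a unit vector orthogonal to $y-y'$. Since $|y_2-y_2'|\le2R\e^2$, we have $|\nu_1|\le20R^2\e/\eta$. Consequently, for a suitable choice of sign,
\[
|x_1|\le R\e+|\nu_1|,\qquad|x_2-(k\pm1)|\le R\e^2+\frac{|y-y'|^2}4+\nu_1^2.
\]
This shows that $x\in S_{\e,R'}$ with $R':=500R^4/\eta^2$.
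\end{proof}

\section{Asymptotic analysis of the rescaled functionals}

We first study problem \eqref{K}, and then prove that it governs the behaviour of $J(m)$ as $m\to0$.

\subsection{The limit problem}

The following inequality is a version of Crofton's formula for the third power of the chord length, see \cite{Sa}.

\begin{lemma}\label{crofton}
Let $g$ be a chain and let $m_k:=\int g_k$. Then $(\T g)_k\in L^3(\R^2)$ and
\[
\I(g_k,g_{k+1})\le3^{1/3}(m_km_{k+1})^{2/3}\qquad\text{for every }k\in\Z.
\]
\end{lemma}

\begin{proof}
If $\varphi:\R\to[0,1]$ has primitive $\Phi$, then $|r-r'|\ge|\Phi(r)-\Phi(r')|$, and therefore
\[
\iint\varphi(r)\varphi(r')|r-r'|\,dr\,dr'\ge\frac13\Bigl(\int\varphi\Bigr)^3.
\]
The map $(r,r')\mapsto\gamma_0(r')-\gamma_0(r)$ is injective off the diagonal and has Jacobian $|r-r'|$. Hence $v(z):=\int g_{k+1}(z+\gamma_0(r))\,dr$ satisfies
\[
\frac13\int v^3\,dz\le\iiint g_{k+1}(z+\gamma_0(r))\,g_{k+1}(z+\gamma_0(r'))\,|r-r'|\,dr\,dr'\,dz\le m_{k+1}^2.
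\]
The other term in $(\T g)_k$ is treated in the same way. We conclude by H\"older's inequality, since $\I(g_k,g_{k+1})=\int g_kv$ and $\|g_k\|_{3/2}\le m_k^{2/3}$.
\end{proof}

\begin{lemma}\label{bounds}
We have $0.584<K\le(3/4)^{1/3}<0.91$.
\end{lemma}

\begin{proof}
If $\sum m_k=1$, then $\sum\sqrt{m_km_{k+1}}\le1$. Separating even and odd indices, we also have $\sum m_km_{k+1}\le1/4$. By H\"older's inequality,
\[
\sum_k(m_km_{k+1})^{2/3}\le\Bigl(\sum_km_km_{k+1}\Bigr)^{1/3}\Bigl(\sum_k\sqrt{m_km_{k+1}}\Bigr)^{2/3}\le4^{-1/3},
\]
and Lemma \ref{crofton} gives the upper bound.

For the lower bound, let $g_1,\dots,g_4$ be the characteristic functions of the rectangles
\[
\Bigl[-\frac{w_k}2,\frac{w_k}2\Bigr]\times\Bigl[-\frac{9k}2,\frac{55-9k}2\Bigr],\qquad(w_1,w_2,w_3,w_4)=(6,12,12,6),
\]
and let $g_k=0$ for the other indices. The mass is $990$. For fixed $r$, the integration in $t$ in $\I(g_k,g_{k+1})$ contributes the factor
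\[
\Bigl(\frac{55}2-\frac{|r^2-9|}2\Bigr)_+=\frac12(64-r^2)_+-(9-r^2)_+.
\]
The integration in $s$ contributes $(12-|r|)_+$ if $k=2$, and $\min\{6,(9-|r|)_+\}$ if $k=1,3$. Therefore
\begin{align*}
\I(g_2,g_3)&=\int_0^8(12-r)(64-r^2)\,dr-2\int_0^3(12-r)(9-r^2)\,dr=2680.5,\\
\I(g_1,g_2)=\I(g_3,g_4)&=\int_0^8\min\{6,9-r\}(64-r^2)\,dr-12\int_0^3(9-r^2)\,dr=1550.75.
\end{align*}
Thus $\F(g)=5782$, and \eqref{scaling} yields $K\ge5782/990^{4/3}>5782/9900>0.584$.
\end{proof}

Next we describe how the mass of an optimal chain is distributed. The existence of such chains will follow from Proposition \ref{compactness}.

\begin{lemma}\label{layers}
Let $g$ be an optimal chain and let $m_k:=\int g_k$. At least three of the $m_k$ are positive. Moreover, there exist integers $k_-\le k_+\le k_-+12$ such that
\[
\sum_{k<k_-}m_k<0.029\qquad\text{and}\qquad\sum_{k>k_+}m_k<0.029.
\]
\end{lemma}

\begin{proof}
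If at most two of the $m_k$ were positive, Lemma \ref{crofton} would give $K\le(3/16)^{1/3}<0.573$, against Lemma \ref{bounds}.

Let $M_k:=\sum_{i\le k}m_i$. We cut the chain between $k$ and $k+1$ and apply \eqref{scaling} to both parts, obtaining
\[
K\le KM_k^{4/3}+K(1-M_k)^{4/3}+3^{1/3}(m_km_{k+1})^{2/3}.
\]
Since $K/3^{1/3}>2/5$, it follows that
\begin{equation}\label{cut}
M_{k+1}-M_{k-1}\ge2\sqrt{m_km_{k+1}}\ge H(M_k),\qquad H(M):=2\Bigl(\frac25\bigl(1-M^{4/3}-(1-M)^{4/3}\bigr)\Bigr)^{3/4}.
\end{equation}
The function $H$ is symmetric about $1/2$ and increasing on $[0,1/2]$, and
\[
H(0.029)>0.071,\qquad H(0.1)>0.15,\qquad H(0.25)>0.25.
\]
Consider the intervals $[0.029,0.1]$, $[0.1,0.25]$, $[0.25,0.5]$ and their reflections about $1/2$. On each of them $H$ exceeds the length of the interval. By \eqref{cut} and the monotonicity of $M_k$, each of them contains $M_k$ for at most two values of $k$. So $M_k\in[0.029,0.971]$ for at most twelve values of $k$. It suffices to let $k_-$ be the first index with $M_k\ge0.029$, and $k_+$ the first index with $M_k>0.971$.
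\end{proof}

The next lemma will bound the Lagrange multipliers from below. It rests on the known fact that a function with half a derivative in $L^2$ cannot jump, see \cite{B}.

\begin{lemma}\label{multiplier}
If $g$ is an optimal chain, then $\esssup_{\{g<1\}}\T g\ge\frac43K$.
\end{lemma}

\begin{proof}
For a Borel set $A\subseteq X$ and $\tau\in(0,1)$, inequality \eqref{scaling} gives
\[
K-\tau\int_Ag\,\T g\le\F(g-\tau g\chi_A)\le K\Bigl(1-\tau\int_Ag\Bigr)^{4/3}.
\]
Letting $\tau\to0$, we find that $\T g\ge\frac43K$ almost everywhere on $\{g>0\}$.

Assume, for a contradiction, that $\T g\le\frac43K-\delta$ almost everywhere on $\{g<1\}$, with $\delta>0$. Then $g$ takes only the values $0$ and $1$, up to a null set. Writing $\Delta_hg(k,s,t):=g(k,s,t+h)-g(k,s,t)$, we get
\begin{equation}\label{gap}
\delta^2\|\Delta_hg\|_{L^1(X)}\le\|\Delta_h\T g\|_{L^2(X)}^2.
\end{equation}
By \eqref{vdc}, $|\int_{-L}^Le^{i\xi\cdot\gamma_0(r)}\,dr|\le c|\xi_2|^{-1/2}$ for every $L>0$. We restrict the integral defining $\T$ to $|r|\le L$, use Plancherel's theorem, and let $L\to+\infty$. As $\T g$ is finite almost everywhere by Lemma \ref{crofton}, Fatou's lemma yields
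\[
\frac1{|h|}\|\Delta_h\T g\|_{L^2(X)}^2\le C\sum_k\int_{\R^2}\frac{|e^{ih\xi_2}-1|^2}{|h\xi_2|}\,|\widehat{g_k}(\xi)|^2\,d\xi.
\]
The fraction is at most $2$ and tends to $0$ with $h$. By dominated convergence and \eqref{gap}, $\|\Delta_hg\|_{L^1}=o(|h|)$. For fixed $h$ we then have $\|\Delta_hg\|_{L^1}\le N\|\Delta_{h/N}g\|_{L^1}\to0$ as $N\to+\infty$. So $g$ does not depend on $t$, which is impossible for a chain of mass one.
\end{proof}

\subsection{Lower bound}

Let $g$ be a chain of mass one supported in some $X_R$. For small $\e$ the map $\Psi_\e$ is injective on $X_R$, and $g$ is the rescaling of a function in $\D(\e^3)$ supported in $S_{\e,R}$. Lemma \ref{local} gives
\begin{equation}\label{recovery}
\e^{-4}J(\e^3)\ge\F(g)-C_R\e.
\end{equation}
By truncation, monotone convergence, and dilation, the supremum in \eqref{K} can be restricted to such chains. Hence
\begin{equation}\label{liminf}
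\liminf_{m\to0}m^{-4/3}J(m)\ge K.
\end{equation}

\subsection{Compactness and upper bound}

We start by finding a row of rectangles that carries a fixed fraction of the mass. Set $R_*:=32^2+96^2$.

\begin{lemma}\label{concentration}
If $f\in\D(\e^3)$ and $F(f)\ge\e^4/2$, then there is a congruent copy $Z$ of $S_{\e,R_*}$ such that $\int_Zf\ge\e^3/200$.
\end{lemma}

\begin{proof}
The function
\[
D(x,\phi):=\int f(x+e_\theta)|\sin(\theta-\phi)|\,d\theta
\]
is Borel in $x$, and continuous and $\pi$-periodic in $\phi$. Let $\vartheta(x)$ be the least minimizer of $D(x,\cdot)$ in $[0,\pi]$, which is a Borel function of $x$. Since $Tf(x)D(x,\vartheta(x))\le\int f(x+e_\phi)D(x,\phi)\,d\phi$, inequality \eqref{cv2} gives
\begin{equation}\label{spread}
\int_{\R^2}Tf(x)\,D(x,\vartheta(x))\,dx\le2\e^6.
\end{equation}

We say that $(x,\theta)$ is {\em aligned} if $|\sin(\theta-\vartheta(x))|\le32\e$. Let $b(x)$ be the integral of $f(x+e_\theta)$ over the angles $\theta$ for which $(x,\theta)$ is not aligned. Then $b(x)\le Tf(x)$ and $32\e\,b(x)\le D(x,\vartheta(x))$. By \eqref{spread} we have $\int b^2\le\e^5/16$, whence
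\[
\int fb\le\|f\|_2\|b\|_2\le\frac{\e^4}4.
\]
The measure $f(x)f(x+e_\theta)\,dx\,d\theta$ has total mass $2F(f)\ge\e^4$ and is invariant under the reversal $(x,\theta)\mapsto(x+e_\theta,\theta+\pi)$. Let $G$ be the set of pairs that are aligned together with their reversal, and let
\[
v(x):=\int\chi_G(x,\theta)f(x+e_\theta)\,d\theta.
\]
We obtain $\int fv\ge\e^4-2\int fb\ge\e^4/2$. By H\"older's inequality, $\int v^3\ge\e^6/8$. Then \eqref{angular} implies
\begin{equation}\label{paths}
\int_{\R^2}\iint\chi_G(x,\theta)\chi_G(x,\phi)f(x+e_\theta)f(x+e_\phi)|\sin(\theta-\phi)|\,d\theta\,d\phi\,dx\ge\frac{\e^6}{8\pi^2}.
\end{equation}

Take $(x,\theta),(x,\phi)\in G$, and put $y:=x+e_\theta$ and $y':=x+e_\phi$. As $|\sin|$ is subadditive,
\[
|\sin(\theta-\vartheta(y))|\le32\e,\qquad|\sin(\phi-\vartheta(y))|\le96\e.
\]
Consider $y'-y=e_\phi-e_\theta$, and recall that $1-|\cos|\le\sin^2$. The component of $y'-y$ orthogonal to $e_{\vartheta(y)}$ has length at most $128\e$. Its component along $e_{\vartheta(y)}$ is within $R_*\e^2$ of $\{-2,0,2\}$. Thus $y'\in Z(y)$, where $Z(y)$ is the copy of $S_{\e,R_*}$ centred at $y$ with axis $e_{\vartheta(y)}$. By \eqref{paths} and \eqref{cv2},
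\[
\int_{\R^2}f(y)\int_{Z(y)}f(y')\,dy'\,dy\ge\frac{\e^6}{16\pi^2}.
\]
Since $\int f=\e^3$ and $16\pi^2<200$, one of the sets $Z(y)$ has the required property.
\end{proof}

\begin{proposition}\label{compactness}
It holds that $m^{-4/3}J(m)\to K$ as $m\to0$. If $\e_j\to0$, $f_j\in\D(\e_j^3)$, and $\e_j^{-4}F(f_j)\to K$, then, up to a subsequence and to rigid motions, the rescalings $f_j^{\e_j}$ converge weakly$^*$ in $L^\infty(X)$ to an optimal chain, and
\begin{equation}\label{tight}
\lim_{R\to+\infty}\lim_{j\to+\infty}\e_j^{-3}\int_{\R^2\setminus S_{\e_j,R}}f_j=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $K^*:=\limsup_{m\to0}m^{-4/3}J(m)$, so that $1/2<K\le K^*\le2$. Consider any sequences $\e_j\to0$ and $f_j\in\D(\e_j^3)$ with $\e_j^{-4}F(f_j)\to K^*$. By Lemma \ref{concentration}, after rigid motions and along a subsequence, $f_j^{\e_j}$ converges weakly$^*$ to a chain $g$ of mass $\sigma\in[1/200,1]$.

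Fix $R\ge1$ and $\eta\in(0,1)$, and let $R'$ be given by Lemma \ref{decoupling}. For a pair of points there are three possibilities: both lie in $S_{\e_j,R'}$, both lie outside $S_{\e_j,R}$, or one lies in $S_{\e_j,R}$ and the other outside $S_{\e_j,R'}$. Pairs of the third type contribute at most $\eta\e_j\int f_j$ to $F(f_j)$. Therefore
\[
F(f_j)\le F(f_j\chi_{S_{\e_j,R'}})+J\Bigl(\int_{\R^2\setminus S_{\e_j,R}}f_j\Bigr)+\eta\e_j^4.
\]
We divide by $\e_j^4$. By Lemma \ref{local}, the first term on the right then tends to $\F(g\chi_{X_{R'}})\le\F(g)$. Using the definition of $K^*$ for the second term, we arrive at
\[
K^*\le\F(g)+K^*\Bigl(1-\int_{X_R}g\Bigr)^{4/3}+\eta.
\]
Letting $\eta\to0$ and $R\to+\infty$, and using \eqref{scaling}, we get
\[
K^*\le\F(g)+K^*(1-\sigma)^{4/3}\le K^*\bigl(\sigma^{4/3}+(1-\sigma)^{4/3}\bigr).
\]
As $\sigma>0$, this forces $\sigma=1$, which is \eqref{tight}. It also gives $K^*\le\F(g)\le K$. Hence $K^*=K$ and $g$ is optimal. In view of \eqref{liminf}, all the assertions follow.
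\end{proof}

\section{Proof of the main result}

We now turn from almost optimal functions to exact maximizers. We describe them first, and then use the description to prove that they exist.

\begin{proposition}\label{structure}
There exist $\e_0>0$ and $R\ge17$ with the following property. If $0<\e<\e_0$ and $f$ maximizes $F$ in $\D(\e^3)$, then, after a rigid motion:
\begin{itemize}
\item[(i)] $f=0$ almost everywhere outside $S_{\e,R}$;
\item[(ii)] $\{k:\int f^\e_k>0\}=\{1,\dots,n\}$ for some $n$ with $3\le n\le17$;
\item[(iii)] $\int f^\e_k\ge1/R$ for at least three values of $k$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\e_j\to0$ and let $f_j$ maximize $F$ in $\D(\e_j^3)$. It is enough to find a subsequence along which (i)--(iii) hold with a fixed $R$. By Proposition \ref{compactness}, we may assume that $g^j:=f_j^{\e_j}$ converges weakly$^*$ to an optimal chain $g$ and that \eqref{tight} holds. We abbreviate $S_{\e_j,R}$ to $S_R$, and we set $\lambda:=0.778$. By Lemma \ref{bounds}, $\lambda<\frac43K$.

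\medskip

{\em The Euler--Lagrange inequality.} Let $\ell_j:=\esssup_{\{f_j<1\}}Tf_j$. Then $Tf_j\ge\ell_j$ almost everywhere on $\{f_j>0\}$. Otherwise we could move a small amount of mass from $\{f_j>0\}$ to a part of $\{f_j<1\}$ where $Tf_j$ is larger, and this would increase $F$ to first order.

We claim that $\ell_j\ge\lambda\e_j$ for large $j$. Suppose that this fails along a subsequence, and fix $R$. By Lemma \ref{local}, the functions $v_j:=\e_j^{-1}T(f_j\chi_{S_R})\circ\Psi_{\e_j}$ converge strongly in $L^2(X_R)$ to $\T(g\chi_{X_R})$. Along that subsequence,
\[
\int_{X_R}(1-g^j)(v_j-\lambda)_+=0.
\]
We let $j\to+\infty$ and then $R\to+\infty$, and find that $\T g\le\lambda$ almost everywhere on $\{g<1\}$. This contradicts Lemma \ref{multiplier}, and proves the claim.

For large $j$, the set $N_0:=\{f_j>0,\ Tf_j<\lambda\e_j\}$ is therefore null. By Fubini's theorem, so are the sets $N_{i+1}:=N_i\cup\{T\chi_{N_i}>0\}$ and their union $N$. Redefining $f_j$ to be $0$ on $N$ does not change $Tf_j$ outside $N$. Hence we may assume that
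\begin{equation}\label{EL}
Tf_j(x)\ge\lambda\e_j\qquad\text{at every point $x$ with }f_j(x)>0.
\end{equation}

\medskip

{\em Confinement.} By \eqref{tight}, there is $R_0\ge1$ such that, for large $j$,
\begin{equation}\label{tail}
\int_{\R^2\setminus S_{R_0}}f_j<\frac1{2\pi^2}\Bigl(\frac{\lambda\e_j}2\Bigr)^3.
\end{equation}
With the notation of Lemma \ref{decoupling}, let $R_1:=R'(R_0,\lambda/2)$ and $R_2:=R'(R_1,\lambda/2)$. Put $A:=\R^2\setminus S_{R_1}$ and $B:=\R^2\setminus S_{R_0}$.

By \eqref{EL} and Lemma \ref{decoupling}, $T(f_j\chi_B)(y)\ge\lambda\e_j/2$ at every $y\in A$ with $f_j(y)>0$. If $f_j(x)>0$ at some $x\notin S_{R_2}$, then in the same way $T(f_j\chi_A)(x)\ge\lambda\e_j/2$, and Lemma \ref{twostep} contradicts \eqref{tail}. So $f_j$ vanishes outside $S_{R_2}$ for large $j$.

\medskip

{\em The number of stripes.} Let $m^j_k:=\int g^j_k$. By the confinement, $m^j_k=0$ for $|k|>R_2$, and $m^j_k\to m_k:=\int g_k$ for every $k$. By Lemma \ref{layers}, three of these masses stay bounded away from zero, which gives (iii).

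For large $j$, two points of $S_{R_2}$ at distance one lie in consecutive rectangles. Suppose that $m^j_k>0$. We apply Lemma \ref{twostep}, with $\ell=\lambda\e_j$, at a point of the $k$-th rectangle where $f_j>0$. We take as $A$ the union of the rectangles of indices $k\pm1$, and as $B$ the union of those of indices $k$ and $k\pm2$. Since
\[
\e_j^{-3}\cdot\frac12\lambda\e_j\,q(\lambda\e_j)\to\frac{\lambda^3}{16}>0.0294,
\]
we obtain, for large $j$,
\[
m^j_{k-2}+m^j_k+m^j_{k+2}>0.029\qquad\text{whenever }m^j_k>0.
\]
Let $k_\pm$ be as in Lemma \ref{layers}. For large $j$, both $\sum_{k<k_-}m^j_k$ and $\sum_{k>k_+}m^j_k$ are smaller than $0.029$. Hence $m^j_k=0$ unless $k_--2\le k\le k_++2$, and there are at most $17$ such indices.

\medskip

{\em Absence of gaps.} Suppose that $m^j_k=0$ for some $k$, and that there is positive mass on both sides of the $k$-th rectangle. Then $f_j=f'+f''$ almost everywhere, where $f',f''$ have masses $m',m''>0$ and $\int f'\,Tf''=0$. By \eqref{EL} and Lemma \ref{J},
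\[
\lambda\e_jm'\le\int f'\,Tf_j=2F(f')\le4(m')^{4/3}.
\]
Thus $m'\ge(\lambda/4)^3\e_j^3$, and the same holds for $m''$. On the other hand, $J(m'+m'')=F(f_j)\le J(m')+J(m'')$. For large $j$, these inequalities are incompatible with $m^{-4/3}J(m)\to K$.

The indices with $m^j_k>0$ are therefore consecutive, and a vertical translation by an integer brings them to $\{1,\dots,n\}$.
\end{proof}

\begin{proposition}\label{existence}
For every sufficiently small $M>0$, the supremum $J(M)$ is attained by the characteristic function of a bounded set.
\end{proposition}

\begin{proof}
Let $\{f_i\}_i\subset\D(M)$ be a maximizing sequence. Since $K>1/2$, Lemma \ref{concentration} applies when $M$ is small and $i$ is large. After rigid motions and along a subsequence, $f_i$ then converges weakly$^*$ to some $f\in\D(m)$, with $M/200\le m\le M$. For every $L>0$,
\[
F(f_i)\le F(f_i\chi_{B_{L+1}})+J\Bigl(M-\int_{B_L}f_i\Bigr).
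\]
The symbol of $T$ is a Bessel function vanishing at infinity, so $T$ is compact on $L^2(B_{L+1})$. Letting $i\to+\infty$ and then $L\to+\infty$, and using Lemma \ref{J}, we get
\begin{equation}\label{split}
J(M)\le F(f)+J(M-m)\le J(m)+J(M-m)\le J(M).
\end{equation}
Thus $f$ maximizes $F$ in $\D(m)$. Moreover, \eqref{split}, Proposition \ref{compactness}, and the bound $m\ge M/200$ imply that $m/M\to1$ as $M\to0$.

We show that $m=M$ if $M$ is small. Put $\e:=m^{1/3}$. By Proposition \ref{structure}, we may assume that $f$ vanishes outside $S_{\e,R}$, where $R$ is an absolute constant. For small $\e$, the set $A:=S_{\e,9R^2}\setminus S_{\e,R}$ has area $c_R\e^3$, with $c_R>0$ depending only on $R$. By \eqref{jump}, we have $x+e_{\e r}\in A$ whenever $x\in S_{\e,R}$ and $3R\le r\le4R$. So $T\chi_A\ge\e$ on $S_{\e,R}$.

For small $M$, the number $\tau:=(M-m)/(c_R\e^3)$ is at most one. Hence $f+\tau\chi_A\in\D(M)$, and
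\[
J(M)\ge F(f)+\tau\int f\,T\chi_A\ge F(f)+\frac{\e(M-m)}{c_R}.
\]
Together with \eqref{split} and Lemma \ref{J}, this gives $m^{1/3}(M-m)\le2c_R(M-m)^{4/3}$. As $(M-m)/m\to0$, we conclude that $m=M$.

Finally, we partition $S_{\e,R}$ into finitely many Borel sets of diameter smaller than one. If $f$ is kept fixed outside one of these sets, then $F$ is an affine function of the restriction of $f$ to that set. By the bathtub principle, this restriction can be replaced by a characteristic function of the same mass without decreasing $F$. Doing so in each set in turn produces the desired maximizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bounds on $K$ are those of Lemma \ref{bounds}. We use the correspondence \eqref{dictionary}, under which $d\,\Psi_\e(k,s,t)=(d^{1/3}s,kd+d^{-1/3}t)$. Statements (ii), (iii), and (iv) then follow from Propositions \ref{existence}, \ref{structure}, and \ref{compactness}, respectively.

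To prove (i), for small $\e$ let $f_\e$ be a maximizer in $\D(\e^3)$, positioned as in Proposition \ref{structure}, and let $g^\e$ be its rescaling. By Lemma \ref{local},
\[
\e^{-4}J(\e^3)\le\F(g^\e)+C_R\e\le K+C_R\e.
\]
Let $g$ be a weak$^*$ limit point of $g^\e$ as $\e\to0$. It is supported in $X_R$ and has mass one. By Lemma \ref{local} and Proposition \ref{compactness}, $\F(g)=K$. Applying \eqref{recovery} to $g$, we obtain $\e^{-4}J(\e^3)\ge K-C_R\e$. Hence
\begin{equation}\label{rate}
|J(\e^3)-K\e^4|\le C_R\e^5,
\end{equation}
which is (i).
\end{proof}

The result can also be read as a sharp estimate for the number of unit distances in a measurable set of small area. In this form the constant is given by a problem on finitely many bounded sets.

\begin{corollary}
As $m\to0$,
\[
\max_{|E|=m}\int_E\mathcal H^1\bigl(\{y\in E:|x-y|=1\}\bigr)\,dx=2Km^{4/3}+O(m^{5/3}),
\]
where the maximum is taken over Borel subsets of $\R^2$. Moreover,
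\[
K=\max\Bigl\{\sum_{k=1}^{16}\I(\chi_{E_k},\chi_{E_{k+1}}):E_1,\dots,E_{17}\subset\R^2\text{ bounded Borel sets},\ \sum_{k=1}^{17}|E_k|=1\Bigr\}.
\]
\end{corollary}

\begin{proof}
The integral equals $2F(\chi_E)$, so the first assertion follows from Proposition \ref{existence} and \eqref{rate}. The optimal chain $g$ found in the last proof is supported in $X_R$ and satisfies $g_k=0$ for $k\notin\{1,\dots,17\}$. Since $\F$ is affine in each $g_k$, these functions can be replaced, one at a time and without decreasing $\F$, by characteristic functions of subsets of $[-R,R]^2$ with the same masses.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} H. Brezis. How to recognize constant functions. Connections with Sobolev spaces. {\em Russian Math. Surveys}, 57:693--708, 2002.

\bibitem{CGKP} D. Chistikov, O. Goulko, A. Kent, and M. Paterson. Globe-hopping. {\em Proc. R. Soc. A}, 476:20200038, 2020.

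\bibitem{C1} M. Christ. Convolution, curvature, and combinatorics: a case study. {\em Internat. Math. Res. Notices}, (19):1033--1048, 1998.

\bibitem{C2} M. Christ. Quasiextremals for a Radon-like transform. arXiv:1106.0722, 2011.

\bibitem{FLS} R. L. Frank, E. H. Lieb, and J. Sabin. Maximizers for the Stein--Tomas inequality. {\em Geom. Funct. Anal.}, 26:1095--1134, 2016.

\bibitem{GK} O. Goulko and A. Kent. The grasshopper problem. {\em Proc. R. Soc. A}, 473:20170494, 2017.

\bibitem{KP} A. Kent and D. Pital\'ua-Garc\'ia. Bloch-sphere colorings and Bell inequalities. {\em Phys. Rev. A}, 90:062124, 2014.

\bibitem{LL} E. H. Lieb and M. Loss. {\em Analysis}. Second edition. American Mathematical Society, Providence, 2001.

\bibitem{Li} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case, part 1. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 1:109--145, 1984.

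\bibitem{Lit} W. Littman. $L^p$--$L^q$ estimates for singular integral operators arising from hyperbolic equations. {\em Proc. Sympos. Pure Math.}, 23:479--481, 1973.

\bibitem{LCKPG} D. Llamas, D. Chistikov, A. Kent, M. Paterson, and O. Goulko. The grasshopper problem on the sphere. arXiv:2603.08579, 2026.

\bibitem{LKCKG} D. Llamas, J. Kent-Dobias, K. Chen, A. Kent, and O. Goulko. Origin of symmetry breaking in the grasshopper model. arXiv:2311.05023, 2023.

\bibitem{O} D. M. Oberlin. Multilinear proofs for two theorems on circular averages. {\em Colloq. Math.}, 63:187--190, 1992.

\bibitem{Sa} L. A. Santal\'o. {\em Integral Geometry and Geometric Probability}. Addison-Wesley, Reading, 1976.

\bibitem{St} E. M. Stein. {\em Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, Princeton, 1993.

\bibitem{Sto} B. Stovall. Quasi-extremals for convolution with surface measure on the sphere. {\em Illinois J. Math.}, 53:391--412, 2009.

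\bibitem{Str} R. S. Strichartz. Convolutions with kernels having singularities on a sphere. {\em Trans. Amer. Math. Soc.}, 148:461--471, 1970.

\end{thebibliography}

\end{document}
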